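\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\diag{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Optimal Metric Inequalities for the Thompson and Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nussbaum and Walsh bounded the failure of Busemann's convexity inequality for
the Thompson and Hilbert metrics on a convex cone. We replace their bounds by
ones that are optimal at every scale, and show that their Lipschitz constants
can be lowered for a given cone precisely when its Hilbert geometry is Gromov
hyperbolic. We then prove that, in dimension $n$, Busemann's inequality itself
holds after one adjoins points lying within distance $\frac12\log(n-1)$ of the
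Thompson geometry, or within $\log(n-1)$ of the Hilbert geometry. The first of
these constants is best possible, and the second is so up to $O(n^{-1/2})$.
\end{abstract}

\section{Introduction}

Let $C$ be an almost Archimedean cone in a real vector space, and write
$x\le y$ when $y-x\in C$. With $M(y/x):=\inf\{\lambda\in\R:y\le\lambda x\}$,
the \emph{Thompson} and \emph{Hilbert} distances between non-zero elements of
$C$ are
\[
d_T(x,y):=\log\max\big(M(x/y),M(y/x)\big),\qquad
d_H(x,y):=\log\big(M(x/y)M(y/x)\big).
\]
Throughout, $P$ denotes a \emph{part} of $C$, that is, a maximal set of
non-zero elements at finite Thompson distance from one another. Its dimension
is that of its linear span. The function $d_T$ is a metric on $P$, and $d_H$ is
a metric on the set of rays of $P$. Both have the geodesics
\[
\phi(s;x,y):=\frac{\beta^s-\alpha^s}{\beta-\alpha}\,y
 +\frac{\beta\alpha^s-\alpha\beta^s}{\beta-\alpha}\,x,\qquad 0\le s\le1,
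\]
where $\beta:=M(y/x)$ and $\alpha:=1/M(x/y)$. When $\alpha=\beta$ one sets
$\phi(s;x,y):=\alpha^sx$.

We use a notion of curvature that goes back to Busemann~\cite{busemann}. A
metric space will be called \emph{non-positively curved} if one can choose a
constant speed geodesic $\sigma(\cdot\,;x,y)$ from each point $x$ to each point
$y$ in such a way that
\begin{align}
d\big(\sigma(s;x,y),\sigma(s;x',y')\big)&\le(1-s)\,d(x,x')+s\,d(y,y'),
\label{eq:conical}\\
\sigma\big(s;\sigma(a;x,y),\sigma(b;x,y)\big)&=\sigma\big((1-s)a+sb;x,y\big)
\label{eq:consistent}
\end{align}
for all $a,b,s\in[0,1]$. In the language of~\cite{descombeslang}, $\sigma$ is a
consistent, convex, reversible geodesic bicombing. Geodesics are not required
to be unique.

The geodesics $\phi$ do not satisfy~(\ref{eq:conical}) in general, even when
$x=x'$. Nussbaum and Walsh~\cite{nw} estimated by how much they fail. Fix
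$0<s<1$, and put
\[
\gamma_R:=\frac{1-e^{-Rs}}{1-e^{-R}},\qquad \gamma_0:=s,\qquad\gamma_\infty:=1.
\]
They proved that if $u,x,y\in P$ satisfy
\begin{equation}\label{eq:ball}
d_H(u,x)\le R\qquad\text{and}\qquad d_H(u,y)\le R,
\end{equation}
then
\begin{equation}\label{eq:nw}
\begin{aligned}
d_T\big(\phi(s;u,x),\phi(s;u,y)\big)&\le(2\gamma_R-s)\,d_T(x,y),\\
d_H\big(\phi(s;u,x),\phi(s;u,y)\big)&\le\gamma_R\,d_H(x,y),
\end{aligned}
\end{equation}
and that both constants may be replaced by $s$ when $u$, $x$, and $y$ are
linearly dependent. They deduced that the two geometries are semihyperbolic.
These inequalities continue to serve as the source of bounded bicombings on
general cones; see for example~\cite{dsz}.

We address three questions. What is the best bound valid in all cones? For
which cones are the constants in~(\ref{eq:nw}) tight? And, most importantly,
how close can one come to~(\ref{eq:conical}) itself?

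The answer to the first involves the function
\[
\omega_R(r):=-\log\big(1-\gamma_R+\gamma_Re^{-r}\big),\qquad r\ge0.
\]
It is increasing and strictly concave, with $\omega_R(0)=0$,
$\omega_R'(0)=\gamma_R$, and $\omega_R(R)=sR$.

\begin{theorem}\label{thm:thompson}
Let $0<R<\infty$, and let $u,x,y\in P$ satisfy~(\ref{eq:ball}). Then
\begin{equation}\label{eq:thompson}
d_T\big(\phi(s;u,x),\phi(s;u,y)\big)\le s\,d_T(x,y)
 +\max_{0\le r\le2d_T(x,y)}\big(\omega_R(r)-sr\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:hilbert}
Under the same assumptions,
\begin{equation}\label{eq:hilbert}
d_H\big(\phi(s;u,x),\phi(s;u,y)\big)\le2\,\omega_R\big(\tfrac12d_H(x,y)\big).
\end{equation}
\end{theorem}

Since $\omega_R(r)<\gamma_Rr$ for $r>0$, these bounds are strictly smaller than
those in~(\ref{eq:nw}) whenever the distance from $x$ to $y$ is positive. They
cannot be improved, even by changing the geodesics.

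\begin{theorem}\label{thm:sharp}
Let $d$ be $d_T$ or $d_H$. Let $0<R<\infty$ and $D>0$, with $D\le2R$ if
$d=d_H$. Denote by $B$ the right hand side of~(\ref{eq:thompson})
or~(\ref{eq:hilbert}), respectively, when $d(x,y)=D$.
\begin{itemize}
\item[(a)] The value $B$ is attained in $\R^3_+$ by points
satisfying~(\ref{eq:ball}) and $d(x,y)=D$.
\item[(b)] There exist an infinite dimensional part $P$ and a point $u\in P$,
independent of all the parameters, with the following property. Suppose that
$\epsilon\ge0$ and that $m:P\to P$ satisfies
\[
d(u,m(x))\le s\,d(u,x)+\epsilon,\qquad d(m(x),x)\le(1-s)\,d(u,x)+\epsilon
\]
for all $x\in P$. Then there are $x,y\in P$ satisfying~(\ref{eq:ball}) such
that $d(x,y)=D$ and $d(m(x),m(y))\ge B-4\epsilon$.
\end{itemize}
\end{theorem}

It is remarked in~\cite{nw} that~(\ref{eq:nw}) need not be tight in a
particular cone. The next theorem says exactly when it is.

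\begin{theorem}\label{thm:hyperbolic}
Let $0<R\le\infty$. If $(P,d_H)$ is Gromov hyperbolic, then both
inequalities~(\ref{eq:nw}) hold in $P$ with $\gamma_R$ replaced by a number
$K<\gamma_R$ depending only on $s$, $R$, and the hyperbolicity constant.
Otherwise, neither holds in $P$ with a smaller constant; when $R=\infty$, this
remains so even if an additive constant is allowed.
\end{theorem}

In particular, a Hilbert geometry is Gromov hyperbolic if and only if the maps
$x\mapsto\phi(\frac12;u,x)$ are strict contractions, uniformly in $u$. The
number $K$ is given explicitly in~(\ref{eq:K}) in terms of a bound on triple
ratios. It equals $s$ for the Lorentz cone; we do not claim that it is optimal
for other cones.

We now come to the third question. As $R\to\infty$, the number $B$ tends to
$(2-s)D$ for Thompson's metric and to $D$ for Hilbert's. So, by
Theorem~\ref{thm:sharp}(b), in infinite dimension not even approximate geodesics
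need come close to satisfying~(\ref{eq:conical}). Our main result is that the
situation in finite dimension is entirely different. We call a subset of a
metric space \emph{$\epsilon$-dense} if every point is at distance at most
$\epsilon$ from some point of the subset.

\begin{theorem}\label{thm:main}
Let $P$ have finite dimension $n\ge2$.
\begin{itemize}
\item[(a)] The space $(P,d_T)$ embeds isometrically as a
$\frac12\log(n-1)$-dense subset of a proper non-positively curved space.
\item[(b)] The space $(P,d_H)$ embeds isometrically as a $\log(n-1)$-dense
subset of a proper non-positively curved space.
\end{itemize}
In both cases, the action of the linear automorphisms of $P$ extends to an
action by isometries preserving the chosen geodesics. For every $n$ there is a
cone for which the constant in~(a) cannot be lowered. For every $n\ge6$ there
is a cone for which the constant in~(b) cannot be taken below
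$\log(n-2\sqrt n)$.
\end{theorem}

Projecting back to $P$ gives an inequality in the cone itself.

\begin{corollary}\label{cor:paths}
Let $P$ have finite dimension $n\ge2$. There is a map
$\psi:[0,1]\times P\times P\to P$, commuting with the linear automorphisms of
$P$, such that $\psi(0;x,y)=x$, $\psi(1;x,y)=y$, and
\begin{gather*}
\big|d\big(\psi(s;x,y),\psi(t;x,y)\big)-|s-t|\,d(x,y)\big|\le\epsilon,\\
d\big(\psi(s;x,y),\psi(s;x',y')\big)\le(1-s)\,d(x,x')+s\,d(y,y')+\epsilon
\end{gather*}
for all $s,t\in[0,1]$ and $x,y,x',y'\in P$. Here $\epsilon=\log(n-1)$ if
$d=d_T$, and $\epsilon=2\log(n-1)$ if $d=d_H$.
\end{corollary}

Thus both constants in~(\ref{eq:nw}) become $s$, with no
restriction~(\ref{eq:ball}), at the price of an additive error. The paths
cannot in general be exact geodesics. Indeed, a strictly convex domain with a
corner has only straight Hilbert geodesics and is not Gromov hyperbolic, so the
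last assertion of Theorem~\ref{thm:hyperbolic} applies to it.

Theorems~\ref{thm:thompson} and~\ref{thm:hilbert} will follow from a single
estimate for $M$. As in~\cite{nw}, we test the order against linear
functionals, but no differentiation is needed. Theorem~\ref{thm:hyperbolic}
does use the infinitesimal method of~\cite{nw}, together with results of
Benoist~\cite{benoist} and of Colbois, Vernicos, and Verovic~\cite{cvv}. The
influence of the boundary on the divergence of geodesics was studied
asymptotically by Crampon~\cite{crampon}. For Theorem~\ref{thm:main} we adjoin
suprema to $P$, construct geodesics as upper envelopes, and use Helly's theorem
to show that the new points are close to the old ones.

For some special cones, such as the positive elements of a
$C^*$-algebra~\cite{cpr}, it is known that no points need be added. The closest
precedent for Theorem~\ref{thm:main} is due to Haettel~\cite{haettel}. He
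showed, using the John ellipsoid, that the positive definite matrices lie at
bounded distance in the space of all norms, and that this space is injective
because it is closed under suprema. We borrow this use of suprema. His argument
also shows that our space in~(a) is injective, so every finite dimensional
Thompson geometry is coarsely injective. Injectivity
yields~(\ref{eq:conical}), but the construction in~\cite{descombeslang} of
geodesics that also satisfy~(\ref{eq:consistent}) assumes finite combinatorial
dimension. We use instead Perron's method, in the spirit of its use for
interpolating norms in~\cite{coifmansemmes}.

One consequence of Theorem~\ref{thm:main} is that a group acting properly and
cocompactly by projective transformations on a properly convex domain also acts
properly and cocompactly on a proper non-positively curved space. This
strengthens the semihyperbolicity of such groups that follows from~\cite{nw}.

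\section{Proofs}

As in~\cite{nw}, cones are convex and contain no line through the origin, and
$C$ is almost Archimedean when the same is true of the closure of each of its
two-dimensional sections.

Let $W$ be the span of finitely many points of $P$. Then $Q:=P\cap W$ is the
interior of $C\cap W$ in $W$; compare~\cite[Lemma~3]{nw}. Its closure contains
no line $\R v$, since otherwise $Q$ would contain a line $x+\R v$, contrary to
the almost Archimedean property. Let $Q^*$ be the set of non-zero linear
functionals on $W$ that are non-negative on $Q$. The separation theorem gives
\begin{equation}\label{eq:dual}
M(y/x)=\max_{f\in Q^*}\frac{f(y)}{f(x)}\qquad\text{for $x\in Q$ and $y\in W$.}
\end{equation}
When working in $W$, we use the order defined by the closure of $Q$, which does
not alter $M$.

Once $u$ is fixed, we write $g(x):=\phi(s;u,x)$. This map satisfies
$g(\lambda x)=\lambda^sg(x)$ for $\lambda>0$, and
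\begin{equation}\label{eq:g}
g(x)=(1-\gamma_a)u+\gamma_ax\qquad\text{if $M(x/u)=1$ and $d_H(u,x)=a$.}
\end{equation}
Since $\gamma_a$ is the slope of the chord of the concave function $t^s$ over
$[e^{-a},1]$, it increases with $a$. Hence so does $\omega_a(r)$.

\subsection{The bounds for an arbitrary cone}

\begin{lemma}\label{lem:funk}
Let $u,x,y\in P$ with $M(x/u)=M(y/u)=1$. Put $b:=d_H(u,y)$ and
$p:=\log M(x/y)$. Then $0\le p\le b$, and
$\log M\big(g(x)/g(y)\big)\le\omega_b(p)$.
\end{lemma}

\begin{proof}
We work in the span of the three points. Let $a:=d_H(u,x)$. For $f\in Q^*$ with
$f(u)=1$, write $f(x)=e^{-\xi}$ and $f(y)=e^{-\eta}$. As $f$ varies, $\xi$
takes exactly the values in $[0,a]$ and $\eta$ those in $[0,b]$, and the
maximum of $\eta-\xi$ is $p$. So $p\le b$. Taking $\xi=0$ gives $p\ge0$, and
taking $\eta=b$ gives $b-p\le a$.

By~(\ref{eq:dual}) and~(\ref{eq:g}), we must show that
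$\omega_b(\eta)-\omega_a(\xi)\le\omega_b(p)$. Concavity gives
$\omega_a(r)\ge sr$ on $[0,a]$ and $\omega_b(r)\ge sr$ on $[0,b]$. Therefore,
if $b-p\le\xi\le a$, then
\begin{equation}\label{eq:endpoint}
\omega_b(\eta)-\omega_a(\xi)\le\omega_b(b)-\omega_a(\xi)\le sb-s\xi\le sp
\le\omega_b(p).
\end{equation}
If $0\le\xi\le b-p$, we use
\[
\omega_b(\eta)-\omega_a(\xi)\le\omega_b(\xi+p)-\omega_a(\xi)
=\log\frac{1-\gamma_a+\gamma_ae^{-\xi}}{1-\gamma_b+\gamma_be^{-p}e^{-\xi}}.
\]
The fraction is a ratio of positive affine functions of $e^{-\xi}$, and so is
monotone in $\xi$. At $\xi=0$ its logarithm is $\omega_b(p)$, and at $\xi=b-p$
its logarithm is at most $\omega_b(p)$, by~(\ref{eq:endpoint}).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:thompson} and~\ref{thm:hilbert}]
Let $\hat x:=x/M(x/u)$ and $\hat y:=y/M(y/u)$, and put
$p:=\log M(\hat x/\hat y)$ and $q:=\log M(\hat y/\hat x)$. Then $p,q\ge0$ and
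$p+q=d_H(x,y)\le2d_T(x,y)$. Lemma~\ref{lem:funk} and the homogeneity of $g$
give
\begin{align*}
\log M\big(g(x)/g(y)\big)&\le s\log M(x/y)+\omega_R(p)-sp,\\
\log M\big(g(y)/g(x)\big)&\le s\log M(y/x)+\omega_R(q)-sq.
\end{align*}
Taking the larger of the two proves~(\ref{eq:thompson}). Adding them gives
$d_H(g(x),g(y))\le\omega_R(p)+\omega_R(q)$, and~(\ref{eq:hilbert}) follows by
concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $d=d_H$, let $r:=D/2$, so that $B=2\omega_R(r)$. If $d=d_T$, let
$r\in[0,2D]$ attain the maximum in~(\ref{eq:thompson}), so that
$B=s(D-r)+\omega_R(r)$ and $|D-r|\le D$. In both cases $r\le R$; in the second
this is because $\omega_R(t)<st$ for $t>R$.

(a) Take $u=(1,1,1)$ and $y=(1,e^{-r},e^{-R})$. Take $x=(e^{-r},1,e^{-R})$ if
$d=d_H$, and $x=e^{D-r}(1,1,e^{-R})$ if $d=d_T$. Then $d(x,y)=D$, and
by~(\ref{eq:g}) the first two coordinates show that $d(g(x),g(y))\ge B$.

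(b) Consider the vector space of functions $z:[0,1]\times\R\to\R$ for which
there is an affine function $\bar z$ on $[0,1]$ such that
$z(\lambda,i)=\bar z(\lambda)$ for all but finitely many pairs $(\lambda,i)$.
Let $C$ be its cone of non-negative functions, let $u:=1$, and let $P$ be the
part containing $u$. On $P$ we have $M(z/w)=\sup z/w\ge\sup\bar z/\bar w$.

Define $v(\lambda,i):=(1-\lambda)e^{-R}+\lambda$, and let $\tau\in[0,1]$ be
such that $\bar v(\tau)=e^{-r}$. Since $1-\tau=(1-e^{-r})/(1-e^{-R})$, we have
$(1-\tau)e^{-sR}+\tau=e^{-\omega_R(r)}$. Hence, for $c>0$,
\begin{equation}\label{eq:affine}
\bar z(0)\le ce^{-sR}\ \text{ and }\ \bar z(1)\le c
\qquad\text{imply}\qquad\bar z(\tau)\le ce^{-\omega_R(r)}.
\end{equation}

\emph{Thompson's metric.} Let $y:=e^{R/2}v$ and $z:=m(y)$. As $d_T(u,y)=R/2$,
we have $z\le e^{sR/2+\epsilon}u$ and $z\le e^{(1-s)R/2+\epsilon}y$.
So~(\ref{eq:affine}) applies with $c=e^{sR/2+\epsilon}$, and there is an $i$
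with
\[
\log z(\tau,i)\le sR/2-\omega_R(r)+\epsilon.
\]
Put $L:=R/2+D-r$. Define $x$ by $\bar x(0):=e^{D-R/2}$ and $\bar x(1):=e^L$,
with the single exceptional value $x(\tau,i):=e^L$. Then $d_H(u,x)=R-r$, and
$d_T(u,x)=L$ because $r\le2D$. The function $x/y$ has minimum $e^{D-r}$ and
maximum $e^D$, so $d_T(x,y)=D$. Finally,
$m(x)\ge e^{-(1-s)L-\epsilon}x$, and so $\log m(x)(\tau,i)\ge sL-\epsilon$.
Comparing values at $(\tau,i)$ gives $d_T(m(x),m(y))\ge B-2\epsilon$.

\emph{Hilbert's metric.} For each $i\in\R$, let $x_i$ be obtained from $v$ by
raising its value at $(\tau,i)$ to $1$. Then $d_H(u,x_i)=R$, and
$d_H(x_i,x_j)=D$ for $i\ne j$. Let $z_i$ be the multiple of $m(x_i)$ with
$z_i(\tau,i)=1$. The bound on $d_H(z_i,x_i)$ gives
$\bar z_i(0)\le e^{-sR+\epsilon}$. The bound on $d_H(u,z_i)$ then gives
$\bar z_i(1)\le e^{sR+\epsilon}\bar z_i(0)\le e^{2\epsilon}$. Thus
$\bar z_i(\tau)\le e^{2\epsilon-\omega_R(r)}$, by~(\ref{eq:affine}).

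Each set $S_i:=\{j:z_i(\tau,j)\ne\bar z_i(\tau)\}$ is finite. Choose a real
number $j$ outside the countable set
$\mathbb N\cup\bigcup_{i\in\mathbb N}S_i$, and then choose
$i\in\mathbb N\setminus S_j$. Comparing values at $(\tau,i)$ and $(\tau,j)$
gives
\[
d_H(z_i,z_j)\ge-\log\bar z_i(\tau)-\log\bar z_j(\tau)\ge B-4\epsilon.\qedhere
\]
\end{proof}

\subsection{Gromov hyperbolic geometries}

A \emph{plane section} of $P$ is a cone $Q=P\cap W$, where $W$ is spanned by
three linearly independent points of $P$. We identify it with a properly convex
open subset of the projective plane, and give the set of all such domains the
Hausdorff topology. For $0<\theta\le\frac12$, we say that $Q$ has
\emph{$\theta$-bounded triple ratios} if
\begin{equation}\label{eq:triple}
\theta\,f_1(p_2)f_2(p_3)f_3(p_1)\le(1-\theta)\,f_1(p_3)f_2(p_1)f_3(p_2)
\end{equation}
whenever $p_i\in\partial Q$ and $f_i\in Q^*$ satisfy $f_i(p_i)=0$.

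We need the following known results. The statement about triple ratios is
proved in~\cite[Section~2.1]{cvv}, where the ratio of the two products
in~(\ref{eq:triple}) is $\alpha/(1-\alpha)$ or its inverse, and
$\alpha\le\frac12$ is shown to be bounded away from zero. For the other
statements, see~\cite{benoist}.

\begin{proposition}\label{prp:known}
\leavevmode
\begin{itemize}
\item[(a)] A properly convex plane domain with $\delta$-hyperbolic Hilbert
metric is strictly convex, has $C^1$ boundary, and has $\theta$-bounded triple
ratios for some $\theta>0$ depending only on $\delta$.
\item[(b)] If all members of a closed, projectively invariant family of
properly convex plane domains are strictly convex, then they are all
$\delta$-hyperbolic for a common $\delta$.
\end{itemize}
\end{proposition}

The two metrics are the length metrics of the Finsler structures
\[
|v|_z^T:=\max\big(M(v/z),M(-v/z)\big),\qquad|v|^H_z:=M(v/z)+M(-v/z),
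\]
and the curves $\phi$ are length minimizing for both~\cite{finsler}. Let
\[
\ell(t):=\frac1t-\frac1{e^t-1}\in\big(0,\tfrac12\big),\qquad
\mu(t):=\max\big(\ell(t)-\theta,0\big),
\]
and define
\begin{equation}\label{eq:K}
K(r):=s\exp\int_{sr}^r\mu(t)\,dt,\qquad
K:=\sup\{K(r):r\in\R,\ 0<r\le R\}.
\end{equation}
Since $\mu<\ell$, we have $s\le K(r)<s\exp\int_{sr}^r\ell=\gamma_r$. Moreover,
$K(r)$ is continuous and tends to $s$ both as $r\to0$ and as $r\to\infty$. It
follows that $K<\gamma_R$, even when $R=\infty$.

\begin{lemma}\label{lem:derivative}
Let $Q$ be a plane section with $C^1$ boundary and $\theta$-bounded triple
ratios. Let $u,z\in Q$ with $r:=d_H(u,z)>0$. Then $g$ is $C^1$ near $z$, and
for all $v\in W$,
\[
|g'(z)v|^H_{g(z)}\le K(r)\,|v|^H_z,\qquad
|g'(z)v|^T_{g(z)}\le\big(2K(r)-s\big)\,|v|^T_z.
\]
\end{lemma}

\begin{proof}
Let $\beta:=M(z/u)$ and $\alpha:=1/M(u/z)$. By homogeneity, we may assume that
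$\beta=1$ and $\alpha=e^{-r}$. As a basis of $W$, take the boundary points
$e_1:=(\beta u-z)/(\beta-\alpha)$ and $e_2:=(z-\alpha u)/(\beta-\alpha)$, and a
non-zero vector $e_3$ lying in the tangent planes to $Q$ at both. Then
$u=(1,1,0)$ and $z=(e^{-r},1,0)$, and the first two coordinate functionals
belong to $Q^*$. Since supporting planes are unique, $\alpha$ and $\beta$ are
$C^1$ functions of $z$, and their derivatives at $z$ are these two functionals.
As $g(a,b,0)=(a^s,b^s,0)$, we obtain
\[
g'(z)=\diag\big(se^{(1-s)r},\,s,\,\gamma_r\big).
\]

For $t>0$, put $\Lambda(t):=\diag(1,0,\ell(t))$ and $z(t):=(e^{-t},1,0)$, so
that $z'=-\Lambda z$. Let $w$ be the solution of $w'=-\Lambda w$ with $w(r)=v$.
Its coordinates are constant multiples of $e^{-t}$, $1$, and $(1-e^{-t})/t$.
Therefore
\begin{equation}\label{eq:flow}
g(z)=z(sr)\qquad\text{and}\qquad g'(z)v=s\,w(sr).
\end{equation}
The lemma is clear if $v$ is a multiple of $z$. Otherwise $w(t)$ is never a
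multiple of $z(t)$, and the locally Lipschitz functions
$F_\pm(t):=M(\pm w(t)/z(t))$ have positive sum $H(t)$.

Fix a $t$ at which both are differentiable. The points
\[
q_\pm:=\frac{F_\pm z(t)\mp w(t)}{H}=:(a_\pm e^{-t},\,b_\pm,\,*)
\]
lie in $\partial Q$ and have sum $z(t)$. Thus $a_\pm,b_\pm\ge0$ and
$a_++a_-=b_++b_-=1$. Choose one of the signs and drop it from the notation. Let
$f\in Q^*$ satisfy $f(q)=0$ and $f(z(t))=1$. Put $k:=f(e_2)$, so that
$e^{-t}f(e_1)=1-k$. This $f$ attains the maximum in the formula~(\ref{eq:dual})
for $F(t)$, so we may differentiate with $f$ held fixed:
\[
F'=H\,f(\Lambda q)=H\,f(\Lambda q-\ell q)
=-H\big[\ell kb-(1-\ell)(1-k)a\big].
\]
We claim that
\begin{equation}\label{eq:claim}
\ell kb-(1-\ell)(1-k)a\le\mu\,\big(\theta a+(1-\theta)b\big).
\end{equation}
We may suppose that $(a,b)\ne(0,0)$. Applying~(\ref{eq:triple}) to the points
$e_1$, $q$, $e_2$ gives $\theta kb\le(1-\theta)(1-k)a$, that is,
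$k\le(1-\theta)a/(\theta b+(1-\theta)a)$. The left side of~(\ref{eq:claim}) is
non-decreasing in $k$, and at this upper bound it equals
\[
(\ell-\theta)\,\frac{ab}{\theta b+(1-\theta)a}.
\]
The last fraction is a weighted harmonic mean of $a$ and $b$, and so is at most
$\theta a+(1-\theta)b$. This proves the claim.

The two numbers $\theta a_\pm+(1-\theta)b_\pm$ are non-negative and sum to $1$.
Hence $H'\ge-\mu H$ and $F_\pm'\ge-\mu H$ almost everywhere. With
$E(t):=\exp\int_t^r\mu$, the first inequality gives $H(t)\le E(t)H(r)$ for
$t\le r$. The second then gives
\[
F_\pm(sr)\le F_\pm(r)+H(r)\int_{sr}^r\mu E=F_\pm(r)+\big(E(sr)-1\big)H(r).
\]
The lemma follows from~(\ref{eq:flow}), since $sE(sr)=K(r)$ and
$H(r)=|v|^H_z\le2|v|_z^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Suppose that $(P,d_H)$ is Gromov hyperbolic. Its plane sections are
isometrically embedded, so Proposition~\ref{prp:known}(a) applies to all of
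them with the same $\theta$. Let $u,x,y$ satisfy~(\ref{eq:ball}). If they are
linearly dependent, then by~\cite{nw} the constant $s\le K$ suffices. Otherwise
they span a plane section. The geodesic $\phi(\cdot\,;x,y)$ avoids the ray
through $u$, and stays in the convex cone $\{z:d_H(u,z)\le R\}$. Integrating
the bounds of Lemma~\ref{lem:derivative} along it gives~(\ref{eq:nw}) with $K$
in place of $\gamma_R$.

Now suppose that $(P,d_H)$ is not Gromov hyperbolic. Let $\mathcal F$ be the
closure of the family of all projective images of its plane sections. If every
member of $\mathcal F$ were strictly convex, then by
Proposition~\ref{prp:known}(b) the straight-sided triangles of $P$ would be
uniformly slim. This would make $P$ Gromov hyperbolic, because the usual
derivation of the four point condition uses only one geodesic between each pair
of points. So some $Q\in\mathcal F$ is not strictly convex.

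Following Benz\'ecri~\cite{benzecri}, take a basis consisting of the endpoints
of a maximal segment in $\partial Q$ and a point of $Q$. The image of $Q$ under
$\diag(1,1,t)$ tends to the interior of $\R^3_+$ as $t\to\infty$, and so this
cone belongs to $\mathcal F$.

When domains converge, their functions $M$ converge locally uniformly, and
hence so do their metrics and their geodesics $\phi$. Therefore, if an
inequality
\[
d\big(\phi(s;u,x),\phi(s;u,y)\big)\le\kappa\,d(x,y)+c
\]
holds in $P$ under the assumption~(\ref{eq:ball}), then it holds in the
interior of $\R^3_+$ under the same assumption with any $R'<R$ in place of $R$.
We now apply Theorem~\ref{thm:sharp}(a). If $c=0$, we let $D\to0$ and then
$R'\to R$. If $R=\infty$ and $c$ is arbitrary, we let $R'\to\infty$ and then
$D\to\infty$. Either way, $\kappa\ge2\gamma_R-s$ when $d=d_T$, and
$\kappa\ge\gamma_R$ when $d=d_H$.
\end{proof}

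\subsection{A non-positively curved enlargement}

From now on, $P$ is an open cone in a vector space of dimension $n\ge2$. For
$x\in P$, define $h_x:P\to\R$ by $h_x(w):=\log M(x/w)$. Let $X$ be the set of
all functions of the form $\sup_{a\in A}h_a$, where $A\subset P$ is non-empty
and has an upper bound in $P$. We order $X$ pointwise. Observe that
$h_x\le h_y$ if and only if $x\le y$, and that $h_{\lambda x}=h_x+\log\lambda$.
It follows that $X$ is closed under adding constants, and contains the
pointwise supremum of any non-empty subset having an upper bound in $X$.

For $h,k\in X$, put $G(h,k):=\sup(h-k)$. We have $M(x/w)\le M(x/y)M(y/w)$, with
equality at $w=y$. Hence $G(h_x,h_y)=\log M(x/y)$, and $G$ is finite on
$X\times X$. The formulae
\[
d_T(h,k):=\max\big(G(h,k),G(k,h)\big),\qquad d_H(h,k):=G(h,k)+G(k,h)
\]
therefore extend the two metrics from $P$. The first is the uniform distance on
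$X$. The second equals $2\min_{c\in\R}d_T(h+c,k)$, and is a metric on the
quotient $X/\R$ of $X$ by the constants. A linear automorphism $L$ of $P$ acts
isometrically on both spaces by $h\mapsto h\circ L^{-1}$, which takes $h_x$ to
$h_{Lx}$.

As in~\cite{haettel}, the space $(X,d_T)$ is injective: if
$d_T(k_i,k_j)\le r_i+r_j$ for all $i$ and $j$, then $\sup_i(k_i-r_i)$ is within
distance $r_j$ of $k_j$ for every $j$.

\begin{lemma}\label{lem:proper}
The spaces $(X,d_T)$ and $(X/\R,d_H)$ are proper.
\end{lemma}

\begin{proof}
Let $k_j=\sup_{a\in A_j}h_a$ be a bounded sequence in $X$, and choose
$x,y\in P$ with $h_x\le k_j\le h_y$ for all $j$. The sets $A_j$ lie in the
compact order interval $[0,y]$. Let $\eta_{ij}$ be the Hausdorff distance
between $A_i$ and $A_j$, for the norm with unit ball $[-x,x]$. After passing to
a subsequence, we have $\eta_{ij}\to0$ as $i,j\to\infty$. Since $M(\cdot/w)$ is
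monotone and sublinear,
\[
e^{k_i}\le e^{k_j}+\eta_{ij}e^{h_x}\le(1+\eta_{ij})e^{k_j}.
\]
So the sequence converges uniformly to some function $k$. This lies in $X$,
because $k=\sup_j(k_j-\|k_j-k\|_\infty)$. Thus $X$ is proper. Each closed ball
of $X/\R$ is the continuous image of a closed ball of $X$, and is therefore
compact too.
\end{proof}

Call a path $(q_t)_{0\le t\le1}$ in $X$ \emph{admissible} for $(h,k)$ if
$q_0\le h$, $q_1\le k$, and the function $t\mapsto q_t(w)$ is convex for every
$w\in P$. Define
\[
\sigma(t;h,k):=\sup\{q_t:\text{$q$ is admissible for $(h,k)$}\}.
\]

\begin{lemma}\label{lem:perron}
With the paths $\sigma$, both $(X,d_T)$ and $(X/\R,d_H)$ are non-positively
curved.
\end{lemma}

\begin{proof}
The paths $h-tG(h,k)$ and $k-(1-t)G(k,h)$ are admissible, and every admissible
path satisfies $q_t\le(1-t)h+tk\le\max(h,k)$. Hence $\sigma(t;h,k)$ belongs to
$X$, equals $h$ at $t=0$ and $k$ at $t=1$, and is continuous at these two
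values of $t$. Also, $\sigma(t;h,h)=h$. A supremum of convex functions is
convex, so $\sigma(\cdot\,;h,k)$ is itself admissible.

Adding an affine function of $t$ to a path preserves convexity. Therefore
\[
\sigma(t;h+c_0,k+c_1)=\sigma(t;h,k)+(1-t)c_0+tc_1
\]
for $c_0,c_1\in\R$, and $\sigma$ descends to $X/\R$. Moreover, $\sigma$ is
monotone in $h$ and $k$. Since $h\le h'+G(h,h')$ and $k\le k'+G(k,k')$, we get
\[
G\big(\sigma(t;h,k),\sigma(t;h',k')\big)\le(1-t)\,G(h,h')+t\,G(k,k').
\]
This implies~(\ref{eq:conical}) for both metrics.

Clearly $\sigma(t;h,k)=\sigma(1-t;k,h)$, so it suffices to
prove~(\ref{eq:consistent}) for $a<b$. Write $q_t:=\sigma(t;h,k)$, and define
\[
\tilde q_t:=\begin{cases}
\sigma\big(\frac{t-a}{b-a};q_a,q_b\big),&\text{if $a\le t\le b$},\\
q_t,&\text{otherwise}.
\end{cases}
\]
The restriction of $q$ to $[a,b]$, reparametrized, is admissible for
$(q_a,q_b)$. Hence $\tilde q_t\ge q_t$ for all $t$, with equality outside
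$(a,b)$. Fix $w\in P$. The function $t\mapsto\tilde q_t(w)$ is continuous, and
is convex on each of $[0,a]$, $[a,b]$, and $[b,1]$. If $a>0$, its right
derivative at $a$ is at least that of the convex function $q_t(w)$, and its
left derivative there is the same as that of $q_t(w)$. So its slope does not
decrease at $a$. The same holds at $b$ if $b<1$, by symmetry. Thus $\tilde q$
is admissible for $(h,k)$, whence $\tilde q\le q$. This
proves~(\ref{eq:consistent}).

Finally, (\ref{eq:consistent}) gives $q_a=\sigma(a/b;h,q_b)$. Two applications
of~(\ref{eq:conical}) then give, for either metric,
\[
d(q_a,q_b)\le(1-a/b)\,d(h,q_b)\le(b-a)\,d(h,k).
\]
By the triangle inequality, $q$ is a constant speed geodesic.
\end{proof}

To compare $X$ with $P$, we use an approximate form of the Riesz interpolation
property.

\begin{lemma}\label{lem:riesz}
Let $A$ and $B$ be non-empty subsets of $P$ such that $a\le b$ for all $a\in A$
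and $b\in B$. Then there exists $c\in P$ such that $a\le c\le(n-1)b$ for all
$a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
We seek a point common to the closed half-spaces
\[
\{c:f(c)\ge f(a)\}\quad\text{and}\quad\{c:f(c)\le(n-1)f(b)\},
\qquad f\in P^*,\ a\in A,\ b\in B.
\]
Such a point lies in $P$, since it dominates a point of $P$. As $P^*$ contains
a basis of the dual space, some finite collection of these half-spaces has
bounded intersection. By Helly's theorem and compactness, it is enough to show
that any $n+1$ of them meet.

Suppose that this fails. We apply Farkas' lemma, discard the zero multipliers,
and absorb the others into the functionals. This gives
$f_1,\dots,f_I,g_1,\dots,g_J\in P^*$ with $I+J\le n+1$, and points $a_i\in A$
and $b_j\in B$, such that
\begin{equation}\label{eq:farkas}
\sum_if_i=\sum_jg_j\qquad\text{and}\qquad\sum_if_i(a_i)>(n-1)\sum_jg_j(b_j).
\end{equation}
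Both $I$ and $J$ are positive, since a non-empty sum of elements of $P^*$ is
non-zero. If $J=1$, then $\sum_if_i(a_i)\le\sum_if_i(b_1)=g_1(b_1)$,
contradicting~(\ref{eq:farkas}). If $J\ge2$, then $I\le n-1$. For each $i$ we
have $f_i(a_i)\le\sum_jg_j(a_i)\le\sum_jg_j(b_j)$, and summing over $i$ again
contradicts~(\ref{eq:farkas}).
\end{proof}

\begin{lemma}\label{lem:dense}
For each $h\in X$ there is an $x\in P$ with
$d_T(h,h_x)\le\frac12\log(n-1)$.
\end{lemma}

\begin{proof}
Write $h=\sup_{a\in A}h_a$, let $B$ be the set of upper bounds of $A$ in $P$,
and let $c$ be given by Lemma~\ref{lem:riesz}. Then $h\le h_c$. For each
$w\in P$, the point $e^{h(w)}w$ belongs to $B$, and so
$c\le(n-1)e^{h(w)}w$. This says that $h_c\le h+\log(n-1)$. Take
$x:=c/\sqrt{n-1}$.
\end{proof}

The examples showing optimality are cones over products of two simplices. Let
$P_{k,l}$ be the set of vectors with positive coordinates
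$p_1,\dots,p_k,q_0,q_1,\dots,q_l$ such that
\[
p_1+\dots+p_k=q_0+q_1+\dots+q_l.
\]
It has dimension $k+l$, and $M(z/w)$ is the largest ratio of a coordinate of
$z$ to the same coordinate of $w$.

\begin{lemma}\label{lem:lower}
Suppose that $(P_{k,l},d)$ embeds isometrically as an $\epsilon$-dense subset
of a space with geodesics satisfying~(\ref{eq:conical}).
\begin{itemize}
\item[(a)] If $d=d_T$ and $l=1$, then $e^{2\epsilon}\ge k$.
\item[(b)] If $d=d_H$ and $l\ge2$, then $e^\epsilon\ge k(l-1)/l$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho:=1$ in case~(a) and $\rho:=1/(l-1)$ in case~(b). We may assume that
$k>l\rho$, since otherwise there is nothing to prove. Let $0<s<1$ and
$0<\delta<k-l\rho$. Define $x$ and $y$ by $p_i(x)=p_i(y)=1$ for all $i$, and
\[
q_0(x)=k-l\rho,\qquad q_0(y)=\delta,\qquad
q_j(x)=\rho,\qquad q_j(y)=\frac{k-\delta}l>\rho\qquad(1\le j\le l).
\]
Let $S_j:=q_j(x)^{1-s}q_j(y)^s$ and $S:=S_0+\dots+S_l$. If we let $\delta\to0$
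and then $s\to0$, then $S\to l\rho$. It therefore suffices to show that
$k\le e^{2\epsilon}S$ in case~(a), and that $k\le e^\epsilon S$ in case~(b).

Choose $m\in P_{k,l}$ within distance $\epsilon$ of $\sigma(s;x,y)$.
Applying~(\ref{eq:conical}) with $x'=y'=w$ gives
\begin{equation}\label{eq:convex}
d(m,w)\le(1-s)\,d(x,w)+s\,d(y,w)+\epsilon\qquad\text{for all $w\in P_{k,l}$.}
\end{equation}
For $0\le j\le l$, fix a boundary point $b_j$ at which $q_j$ vanishes and all
other coordinates are positive.

(a) Replace $w$ by $\lambda w$ in~(\ref{eq:convex}). Taking $\lambda$ very
small, and then very large, we obtain
\[
M(m/w)\le e^\epsilon M(x/w)^{1-s}M(y/w)^s,\qquad
M(w/m)\le e^\epsilon M(w/x)^{1-s}M(w/y)^s.
\]
In the first inequality, take $w=b_j+\eta x$ and let $\eta\to0$. Since
$\eta M(z/w)\to q_j(z)/q_j(x)$ for each $z\in P_{k,l}$, we get
$q_j(m)\le e^\epsilon S_j$. In the second, let $w$ tend to the point $a$ with
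$p_i=q_1=1$ and all other coordinates zero. Since $M(a/x)=M(a/y)=1$, we get
$p_i(m)\ge e^{-\epsilon}$. Hence
$ke^{-\epsilon}\le\sum_ip_i(m)=\sum_jq_j(m)\le e^\epsilon S$.

(b) Choose $i$ so that $p_i(m)$ is least, and let $0\le j\le l$. Let $a$ be a
point with $p_i=1$, with exactly $l-1$ of the coordinates $q_1,\dots,q_l$ equal
to $\rho$, and with all other coordinates zero, chosen so that $q_j(a)=0$.
Again $M(a/x)=M(a/y)=1$. Take $w=a+\eta b_j+\eta^2x$. As $\eta\to0$, we have
\[
M(w/z)\to M(a/z)\qquad\text{and}\qquad\eta^2M(z/w)\to q_j(z)/q_j(x)
\]
for each $z\in P_{k,l}$. So~(\ref{eq:convex}) gives
$q_j(m)/p_i(m)\le q_j(m)M(a/m)\le e^\epsilon S_j$. Since
$\sum_jq_j(m)\ge kp_i(m)$, summing over $j$ gives $k\le e^\epsilon S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts~(a) and~(b) follow from Lemmas~\ref{lem:proper}, \ref{lem:perron},
and~\ref{lem:dense}, since $d_H\le2d_T$ on $X$. Linear automorphisms of $P$
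preserve the order on $X$ and take admissible paths to admissible paths, so
they commute with $\sigma$.

The constant in~(a) is zero when $n=2$. When $n\ge3$, it cannot be lowered for
$P_{n-1,1}$, by Lemma~\ref{lem:lower}(a). For the constant in~(b), apply
Lemma~\ref{lem:lower}(b) with $l:=\lceil\sqrt n\,\rceil$ and $k:=n-l$, for
which
\[
\frac{k(l-1)}l=n+1-l-\frac nl\ge n-2\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Let $h=\sup_{a\in A}h_a$ be in $X$. A point $x$ satisfies $d_T(h,h_x)\le r$
exactly when $a\le e^rx$ for all $a\in A$ and $x\le e^{h(w)+r}w$ for all
$w\in P$. These conditions define a compact convex subset of $P$. Hence the
points of $P$ nearest to $h$ in the metric $d_T$ form a non-empty compact
convex set. Let $\pi(h)$ be its centroid, taken in its affine hull.

The map $\pi$ commutes with linear automorphisms, and $\pi(h_x)=x$. By
Lemma~\ref{lem:dense}, it moves each point by at most $\frac12\log(n-1)$ in
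$d_T$, and so by at most $\log(n-1)$ in $d_H$. By Lemma~\ref{lem:perron} and
the triangle inequality, $\psi(s;x,y):=\pi\big(\sigma(s;h_x,h_y)\big)$ has all
the required properties.
\end{proof}

\end{document}
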